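\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Toric rings of simplicial complexes]{Short proofs of two theorems on toric rings of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{toric rings, quasi-forests, Gr\"obner bases, divisor class group}
\subjclass[2020]{Primary 13P10; Secondary 13C20, 05E40}

\begin{abstract}
Let $R_\Delta$ be the toric ring generated by the faces of a simplicial complex $\Delta$. Herzog, Moradi and Qureshi proved that the class group of $R_\Delta$ is free if $R_\Delta$ is normal, and they found a quadratic Gr\"obner basis of its defining ideal when $\Delta$ is a quasi-forest. We give simpler proofs of both theorems. Freeness follows from a change of variables, without polyhedral geometry. For a quasi-forest, the Gr\"obner basis and the normality of $R_\Delta$ follow from one formula, which expresses the smallest variable of a standard monomial in terms of the support of its image.
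\end{abstract}

\maketitle

\section*{Introduction}

Many toric rings are defined by a finite family of sets, and one would like to read their algebraic properties directly from that family. Herzog, Moradi and Qureshi \cite{HMQ} studied the case in which the family is a simplicial complex. In this note we simplify the proofs of the two main results of their paper.

Let $K$ be a field and let $\Delta$ be a simplicial complex with vertex set $[n]$. For $F\subseteq [n]$ write $x_F=\prod_{i\in F}x_i$. The toric ring of $\Delta$ is
\[
R_\Delta=K[x_Ft : F\in\Delta]\subseteq K[x_1,\ldots,x_n,t],
\]
graded by the exponent of $t$. The empty face and the vertices contribute the generators $t,x_1t,\ldots,x_nt$.

The first result says that if $R_\Delta$ is normal, then $\Cl(R_\Delta)$ is generated by the classes of the $r$ minimal primes of $(t)$, subject to one explicit relation, and is free of rank $r-1$ \cite[Theorem 1.1 and Corollary 1.8]{HMQ}. For stable set rings of perfect graphs freeness is due to Higashitani and Matsushita \cite{HM}, and Matsushita \cite{M} proved it for compressed polytopes. For multicomplexes the presentation remains valid, but torsion can occur \cite{HHMQ}. The proof of freeness in \cite{HMQ} passes through the cone of $R_\Delta$. It uses the correspondence between faces and monomial primes, the construction of a facet, and the description of valuations by support forms.

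The second result is an explicit quadratic Gr\"obner basis for the defining ideal of $R_\Delta$ when $\Delta$ is a quasi-forest \cite[Theorem 2.1]{HMQ}. It is proved there by induction on the number of facets. Given two monomials with the same image, the factors belonging to the last facet are arranged in two chains. A count of exponents of free vertices shows that the chains are equally long, and a second count matches them term by term.

The closest other result is an earlier theorem of Ohsugi, Shibata and Tsuchiya \cite[Theorem 3.1]{OST}. They obtain a quadratic Gr\"obner basis for the stable set ring of any perfectly orderable graph, a class of rings which includes the toric rings of quasi-forests. They work with one particular order of the variables and with binomials defined by a greedy algorithm, and their proof invokes Chv\'atal's theorems on perfect orderings \cite{C2} and on stable set polytopes \cite{C1}.

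Our arguments are arranged as follows. Section~\ref{sec:1} deals with the class group. For the presentation (Theorem~\ref{presentation}) we keep the localization argument of Nagata used in \cite{HMQ}. The new step is Lemma~\ref{prime}, in which a change of variables turns $t$ into a prime element of a localization of $R_\Delta$. This replaces all of the polyhedral geometry and gives freeness (Corollary~\ref{free}).

In Section~\ref{sec:2} we prove the Gr\"obner basis theorem (Theorem~\ref{groebner}), under a weaker assumption on the order of the variables than in \cite{HMQ}. The whole combinatorial argument is Lemma~\ref{last}, which looks at a single monomial and only at the set of variables in its image. It needs no induction on the facets, no chains, no count of exponents and no theorem on graphs. It also yields normality directly, so that Sturmfels' theorem on squarefree initial ideals is not needed.

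The idea of splitting off a face that depends only on the support is not new. For a simplex it underlies Hibi's straightening law \cite{Hi}, it is used for Meyniel graphs in \cite[Section 2]{OST}, and it is akin to Gavril's greedy covering of a chordal graph by cliques \cite{Ga}. What we observe is that a leaf order gives this face in closed form, and that the binomials of \cite{HMQ} force it to occur. Apart from the basic language of divisors and Gr\"obner bases, we use only three textbook facts, stated in Section~\ref{sec:2}. The results of \cite{HMQ} on perfect graphs and canonical modules are not reconsidered here.

\section{On the freeness of the class group}\label{sec:1}

In this section $\Delta$ is an arbitrary simplicial complex on $[n]$ and $R=R_\Delta$. We compute $\Cl(R)$ by localizing twice. The first localization gives generators and relations.

\begin{Theorem}[{\cite[Theorem 1.1]{HMQ}}]\label{presentation}
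Suppose that $R$ is normal. Let $P_1,\ldots,P_r$ be the minimal primes of $(t)$, and define $a_i$ by $tR_{P_i}=P_i^{a_i}R_{P_i}$. Then $[P_1],\ldots,[P_r]$ generate $\Cl(R)$, and their relations are exactly the multiples of $\sum_{i=1}^r a_i[P_i]=0$.
\end{Theorem}

\begin{proof}
The $P_i$ are the height one primes containing $t$, so they form a basis of the kernel of the localization map $\Div(R)\to\Div(R_t)$. The ring $R_t=K[x_1,\ldots,x_n,t,t^{-1}]$ is factorial. Hence every divisor of $R$ can be moved into this kernel by subtracting a principal divisor. A principal divisor $\dv(g)$ lies in the kernel if and only if $g$ is a unit of $R_t$, that is, $g=\lambda t^a$ with $\lambda\in K\setminus\{0\}$ and $a\in\ZZ$. In that case $\dv(g)=a\sum_i a_iP_i$.
\end{proof}

The second localization will show that one of the $a_i$ equals $1$.

\begin{Lemma}\label{prime}
Let $U\subseteq[n]$ be maximal among the sets that meet every face of $\Delta$ in at most one vertex, and let $s=\prod_{j\in U}(x_jt)$. Then $t$ is a prime element of $R_s$.
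\end{Lemma}

\begin{proof}
Put $z_i=x_it$ for $i\in U$ and $z_i=x_i$ for $i\notin U$. Then $B=K[z_1,\ldots,z_n,t]$ is a polynomial ring in these $n+1$ elements. Each generator $x_Ft$ of $R$ equals $z_F$ or $z_Ft$, so $R\subseteq B$. If $i\notin U$, then by maximality $\{i,j\}\in\Delta$ for some $j\in U$, and $z_i=(x_ix_jt)/(x_jt)\in R_s$. Thus $R\subseteq B\subseteq R_s$, and so $R_s=B_s$. The variable $t$ does not divide $s=z_U$ in $B$, hence it remains prime in $B_s$.
\end{proof}

\begin{Corollary}[{\cite[Corollary 1.8]{HMQ}}]\label{free}
If $R$ is normal, then $\Cl(R)\cong\ZZ^{r-1}$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{prime}, $P=tR_s\cap R$ is a prime ideal with $PR_P=tR_P$. Hence $P=P_i$ for some $i$, and $a_i=1$. The relation in Theorem~\ref{presentation} eliminates $[P_i]$, and the other $r-1$ classes form a basis.
\end{proof}

The prime $P$ is generated by the $x_Ft$ with $F\cap U=\emptyset$. It is the ideal denoted by $P_C$ in \cite{HMQ}, for $C=[n]\setminus U$.

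\section{The Gr\"obner basis attached to a quasi-forest}\label{sec:2}

In this section $\Delta$ is a \emph{quasi-forest} whose facets $F_1,\ldots,F_m$ are listed in a \emph{leaf order}. With $V_k=F_1\cup\cdots\cup F_k$, this means that
\begin{equation}\label{leaf}
\text{for each $k>1$ there is $b<k$ such that } F_k\cap V_{k-1}\subseteq F_b.
\end{equation}
The \emph{level} of a face $G$ is $\ell(G)=\min\{k: G\subseteq F_k\}$. The faces of level $k$ form the set called $A_k$ in \cite{HMQ}.

Let $T=K[y_F:F\in\Delta]$, and let $J_\Delta$ be the kernel of the map $\pi\colon T\to R_\Delta$ with $\pi(y_F)=x_Ft$. Fix any total order of the variables such that
\begin{equation}\label{order}
y_G>y_H\quad\text{whenever}\quad \ell(G)<\ell(H)\ \text{ or }\ G\subsetneq H,
\end{equation}
and let $<$ be the induced reverse lexicographic order on $T$. In \cite{HMQ} the faces are sorted by level and then by cardinality, with ties broken arbitrarily. All these orders satisfy \eqref{order}, because $G\subseteq H$ implies $\ell(G)\leq\ell(H)$.

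For the last sentence of the theorem below we use the following facts.
\begin{enumerate}
\item[(a)] A standard graded $K$-algebra whose defining ideal has a quadratic Gr\"obner basis is Koszul \cite[Theorem 2.28]{HHO}.
\item[(b)] A $K$-algebra $A$ generated by finitely many monomials is normal if every Laurent monomial with a positive power in $A$ lies in $A$ \cite[Theorem 6.1.4]{BH}.
\item[(c)] A normal affine semigroup ring is Cohen--Macaulay (Hochster; see \cite[Theorem 6.3.5]{BH}).
\end{enumerate}

\begin{Theorem}[{cf.\ \cite[Theorem 2.1]{HMQ}}]\label{groebner}
The following binomials, with $G,H\in\Delta$, form a Gr\"obner basis of $J_\Delta$ for the order $<$:
\begin{enumerate}
\item[(i)] $y_Gy_H-y_{G\cap H}\,y_{G\cup H}$, where $G$ and $H$ lie in a common facet and neither contains the other;
\item[(ii)] $y_Gy_H-y_{G\setminus\{i\}}\,y_{H\cup\{i\}}$, where $\ell(G)<\ell(H)=k$ and $i\in (G\cap F_k)\setminus H$.
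\end{enumerate}
Moreover, the domain $R_\Delta$ is Koszul, normal and Cohen--Macaulay.
\end{Theorem}

These binomials lie in $J_\Delta$. In each of them the variable written last is smaller than both $y_G$ and $y_H$, by \eqref{order}, so the initial monomial is $y_Gy_H$. Call a monomial of $T$ \emph{reduced} if none of these initial monomials divides it.

\begin{Lemma}\label{last}
Let $u\neq1$ be a reduced monomial with smallest variable $y_H$, and let $W$ be the set of all $i$ such that $x_i$ occurs in $\pi(u)$. Then
\[
H=W\cap F_k,\qquad\text{where $k\geq1$ is the least index with $W\subseteq V_k$.}
\]
\end{Lemma}

\begin{proof}
Put $k=\ell(H)$. By \eqref{order}, every variable $y_G$ of $u$ has $\ell(G)\leq k$, so $W\subseteq V_k$. If $k>1$ and $W\subseteq V_{k-1}$, then $H\subseteq F_k\cap V_{k-1}$, and \eqref{leaf} gives $\ell(H)<k$, which is false. So $k$ is the index in the statement.

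Clearly $H\subseteq W\cap F_k$. Suppose that $i\in(W\cap F_k)\setminus H$, and choose a variable $y_G$ of $u$ with $i\in G$. Then $G\neq H$, so $y_Gy_H$ divides $u$. If $\ell(G)<k$, this product is an initial monomial of type (ii). If $\ell(G)=k$, it is one of type (i): both faces lie in $F_k$, we have $i\in G\setminus H$, and $H\subsetneq G$ would give $y_H>y_G$. In both cases $u$ is not reduced, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groebner}]
A reduced monomial $u$ is determined by $\pi(u)$. Indeed, $\deg u$ is the exponent of $t$ in $\pi(u)$. If it is positive, Lemma~\ref{last} recovers the smallest variable $y_H$ of $u$ from $\pi(u)$, and by induction on the degree the reduced monomial $u/y_H$ is determined by $\pi(u)/(x_Ht)$. Hence no nonzero linear combination of reduced monomials lies in $J_\Delta$. Every element of $J_\Delta$ therefore has remainder zero on division by the binomials (i) and (ii). So they form a Gr\"obner basis, and $R_\Delta$ is Koszul by (a).

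Now let $w$ be a Laurent monomial with $w^N\in R_\Delta$ for some $N\geq1$. Its exponents are nonnegative, and we show that $w\in R_\Delta$ by induction on the exponent of $t$. If this is zero, then $w^N=1$ and $w=1$. Otherwise let $u$ be the smallest monomial with $\pi(u)=w^N$. It is reduced; let $y_H$ be its smallest variable. For $0\leq j<N$ the monomial $w^N/(x_Ht)^j$ involves the same variables as $w$, so $N$ successive applications of Lemma~\ref{last} show that $y_H^N$ divides $u$. Thus $(w/(x_Ht))^N=\pi(u/y_H^N)\in R_\Delta$. By induction $w/(x_Ht)\in R_\Delta$, and hence $w\in R_\Delta$. By (b) and (c), $R_\Delta$ is normal and Cohen--Macaulay.
\end{proof}

The lemma also computes normal forms without any polynomial division.

\begin{Example}
Let $F_1=\{1,2,3\}$, $F_2=\{2,3,4\}$, $F_3=\{3,5\}$, and consider the monomial $w=x_1x_2^2x_3^2x_4x_5t^4$. The successive supports are $\{1,2,3,4,5\}$, $\{1,2,3,4\}$, $\{1,2\}$ and $\emptyset$, with $k=3,2,1,1$. So the reduced monomial with image $w$ is
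\[
y_{\{3,5\}}\,y_{\{2,3,4\}}\,y_{\{1,2\}}\,y_\emptyset .
\]
\end{Example}

\end{document}
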